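# How much can a perturbation save? Sharp matrix-vector bounds for smoothed analysis and backward error

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n\times n$ linear system can be solved to backward error $\varepsilon$ with $O(\log(n)/\varepsilon)$ matrix-vector products. Dereziński, Mahoney, Meyer, and Musco recently showed that $\Omega(n)$ products are needed when the perturbation is oblivious to the input. We determine the leading constant in this bound up to $\Theta(\varepsilon^2)$. Under any oblivious perturbation of norm at most $\varepsilon$, reaching forward error $\eta$ with probability $p$ takes $(1-\eta^{2p})(1-4\varepsilon^2)n-o(n)$ products. Conversely, after a Gaussian perturbation, every system can be solved with $(1-c\varepsilon^2)n$ products. Thus, at high accuracy, smoothed analysis saves a $\Theta(\varepsilon^2)$ fraction of the cost of reading the matrix. We also show that linear hardness persists for every $\varepsilon<1$. Finally, the factor $\log n$ in the backward error bound is necessary, even for randomized algorithms.

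## 1 Introduction

Smoothed analysis [ST04] and backward error analysis both accept a solution to a perturbed problem. For a linear system $Ax=b$, the target becomes
$$(A+\Delta)x=b,\qquad \|\Delta\|_2\le\varepsilon\|A\|_2 .$$
In smoothed analysis, $\Delta$ is *oblivious*: up to scale, it is drawn independently of $A$. In backward error analysis, it may be *adaptive* to the input.

Dereziński, Mahoney, Meyer, and Musco [DMMM26] separated these notions in the matrix-vector product (matvec) model, where each query $v\mapsto Av$ or $u\mapsto A^\top u$ has unit cost. With adaptive perturbations, $O(\log(n)/\varepsilon)$ matvecs suffice [DNR26]. With oblivious ones, [DMMM26, Thm. 2.1] shows that $\Omega(n)$ are necessary. That theorem concerns a small constant $\varepsilon$ and forward error $1/20$. Its proof requires success probability close to one and gives a very small leading constant.

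Any system can be solved with $n$ matvecs, so here the leading constant measures the entire benefit of smoothing. Could a good oblivious perturbation save 99% of the queries? Can it save any constant fraction? On the adaptive side, is the logarithm necessary?

## 2 Our Contributions

Let $T(n,\varepsilon,\eta,p)$ be the least $t$ for which there are a random matrix $\Delta$ with $\|\Delta\|_2\le\varepsilon$ and a randomized algorithm with the following property. For every $A$ with $\|A\|_2\le1$ and every $b\ne0$, the algorithm receives $b$ and $\Delta$, makes at most $t$ matvecs, and returns $\tilde x$ such that
$$\|\tilde x-\widehat A^{-1}b\|_2\le\eta\,\|\widehat A^{-1}b\|_2\quad\text{with prob.}\ge p,\qquad \widehat A:=A+\Delta .$$
The law of $\Delta$ does not depend on $A$ or $b$. Since $\Delta$ is known, matvecs with $A$ and $\widehat A$ are interchangeable. We have three findings.

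1. **Oblivious perturbations force one to read almost the whole matrix.** The leading constant tends to one as $\varepsilon,\eta\to0$.
2. **They nevertheless save a constant fraction.** Gaussian noise achieves the optimal order of savings on every input.
3. **Adaptive perturbations cannot avoid the logarithm.** The algorithm of [DNR26] is optimal for $\varepsilon\ge n^{-0.99}$.

### 2.1 Contribution 1: Sharp hardness for smoothed analysis

**Theorem 2.1 (Smoothed lower bound).** *There is a universal constant $C$ such that, for all $\varepsilon\in[0,1/2]$, $\eta\in(0,1)$, and $p\in(0,1]$,*
$$T(n,\varepsilon,\eta,p)\ \ge\ (1-\eta^{2p})(1-4\varepsilon^2)\,n-Cn^{3/4}.$$

For example, take the accuracy $\eta=1/20$ of [DMMM26], with $p=2/3$ and $\varepsilon=0.01$. For large $n$, at least $0.98n$ matvecs are needed. The proof applies to each fixed $b$, so it also covers perturbations that depend on $b$.

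Earlier bounds for two-sided algorithms either lose at least a constant factor in $n$ [BHSW20, DMMM26, WF26] or are stated in terms of the condition number [DEM26, Sha26]. The bound of $n$ matvecs in [DEM26] is for algorithms without access to $A^\top$.

Hardness persists until the perturbation is as large as the input.

**Theorem 2.2 (Threshold at $\varepsilon=1$).** *Fix $\eta,p\in(0,1)$. Then $T=\Omega(n)$ for every fixed $\varepsilon<1$, and $T=O(1)$ for every fixed $\varepsilon>1$.*

### 2.2 Contribution 2: A matching algorithm

The loss of order $\varepsilon^2n$ in Theorem 2.1 is unavoidable.

**Theorem 2.3 (Smoothed upper bound).** *Fix $\varepsilon\in(0,1)$. For large $n$, there is an algorithm using a Gaussian perturbation, truncated to norm $\varepsilon$, that makes at most $(1-10^{-6}\varepsilon^2)n$ matvecs. It attains forward error $\exp(-n^{1/5})$ with probability $1-o(1)$, uniformly over $\|A\|_2\le1$ and $b\neq0$.*

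Hence, for fixed $\varepsilon\in(0,1)$, $\eta\in(0,\varepsilon^2]$, and $p\in[1/2,1)$, and for large $n$,
$$10^{-6}\varepsilon^2n\ \le\ n-T(n,\varepsilon,\eta,p)\ \le\ (5\varepsilon^2+o(1))\,n .$$
We do not determine the constant in front of $\varepsilon^2$, nor the optimal dependence on $\eta$ and $p$.

### 2.3 Contribution 3: Hardness for randomized backward error solvers

For randomized algorithms, [DMMM26] proves an $\Omega(1/\varepsilon)$ lower bound for backward error $\varepsilon$. This leaves a gap of $\log n$.

**Theorem 2.4 (The logarithm is necessary).** *Let $n$ be large and $1/n\le\varepsilon\le1/2$. A randomized algorithm that solves every invertible system to backward error $\varepsilon$ with probability at least $2/3$ must use $\Omega(\log(2+\varepsilon n)/\varepsilon)$ matvecs.*

The complexity is therefore $\Theta(\log(n)/\varepsilon)$ whenever $\varepsilon\ge n^{-1+c}$ for a constant $c>0$. A gap remains when $\varepsilon=n^{-1+o(1)}$.

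Logarithms of this kind are known for eigenvector computation [SER18, BN23] and Gaussian sampling [ZS26]. Those instances are symmetric. They cannot be used directly here, because symmetric systems need only $O(1/\varepsilon)$ matvecs [DMMM26, Thm. 2.3].

## 3 Preliminaries

A Gaussian matrix has iid $\mathcal N(0,1)$ entries. We write $P_{\mathcal V}$ for the orthogonal projector onto $\mathcal V$, and $\|\cdot\|$ for the Euclidean or operator norm. The backward error of $\tilde x$ is $\|A\tilde x-b\|/(\|A\|\|\tilde x\|)$. "Whp" means with probability $1-o(1)$. We use standard concentration inequalities (Lévy, McDiarmid, Hanson–Wright) and the following facts.

**Fact 3.1.** *Let $G$ be an $m\times\nu$ Gaussian matrix with $m\le\nu$.*

- *(a) [DS01] Each of $\sigma_{\max}(G)\le\sqrt\nu+\sqrt m+u$ and $\sigma_{\min}(G)\ge\sqrt\nu-\sqrt m-u$ fails with probability at most $e^{-u^2/2}$.*
- *(b) [HMT11, Prop. 10.4] If $\nu-m\ge4$, then $\sigma_{\min}(G)\ge(\nu-m+1)/(2e\sqrt\nu)$ fails with probability at most $2^{-(\nu-m+1)}$.*
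- *(c) [SST06, Thm. 3.3] If $m=\nu$ and $M$ is fixed, then $\mathbb P[\sigma_{\min}(M+G)\le u]\le2.35\,u\sqrt m$.*

**Imported Lemma 3.2 (Anderson's inequality [And55]).** *If $g$ is a standard Gaussian vector, $M$ and $w$ are fixed, and $\phi\ge0$ is nonincreasing, then $\mathbb E\,\phi(\|M(g+w)\|)\le\mathbb E\,\phi(\|Mg\|)$.*

## 4 Technical overview

### 4.1 Smoothed analysis lower bound

The proof in [DMMM26] runs the solver on many right-hand sides to estimate $\|\widehat A^{-1}\|_{\rm F}$. This repetition is costly in both the constant and the success probability. We study a single run and track the angle between the solution and the span of the queries.

**Theorem 4.1 (Angle bound).** *Let $G$ be an $n\times n$ Gaussian matrix, $n\ge2$, and let $E$ be independent of $G$ with $\|E\|\le a$. Fix $b\neq0$ and let $x=(G+E)^{-1}b$. Put*
$$\ell=\lceil\sqrt{2n\log n}\,\rceil,\qquad n_*=n-a^2-2\ell-2 .$$
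*If an algorithm that knows $E$ makes $t<n_*-1$ matvecs and returns $\tilde x$, then*
$$\mathbb E\log\frac1{\sin^2\angle(\tilde x,x)}\le\log\frac{n_*}{n_*-t-1}.$$
*Consequently, forward error $\eta<1$ with probability $p$ requires $t+1\ge(1-\eta^{2p})n_*$.*

*Proof of Theorem 2.1.* Let $\lambda=2\sqrt n+n^{1/4}$, $A=G/\lambda$, and $E=\lambda\Delta$. We may take $a^2=4\varepsilon^2n+O(n^{3/4})$. By Fact 3.1(a), the success probability is at least $p'=p(1-e^{-\sqrt n/2})$. By concavity, $1-\eta^{2p'}\ge(1-e^{-\sqrt n/2})(1-\eta^{2p})$. Now apply Theorem 4.1. ∎

The closest earlier argument is that of Zhang et al. [ZWZ+26], who sum the overlaps of successive queries with the kernel of an unperturbed Wishart matrix. Our estimate is multiplicative, which keeps it informative until $t$ is close to $n_*$. It also handles two-sided queries and arbitrary shifts.

### 4.2 Smoothed analysis upper bound

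Fix $\varepsilon\in(0,1)$ and set
$$s=\varepsilon/3,\qquad \alpha=s^2/200,\qquad \delta=\alpha^2/s^2=\varepsilon^2/360000 .$$
Let $\Delta=s\Gamma/\sqrt n$ with $\Gamma$ Gaussian. The algorithm chooses between two solvers according to the statistic
$$\Theta=s^2f(\sqrt2\,\alpha),\qquad f(\omega):=\tfrac1n\operatorname{tr}(A^\top A+\omega^2I)^{-1}.$$
Here and in Section 6, implied constants may depend on $\varepsilon$, and all estimates are uniform in $A$ and $b$.

**Proposition 4.2 (Few small singular values).** *If $\Theta\le1+2\alpha^2$, then whp LSQR reaches relative residual $e^{-\Omega(n)}$ within $n/2$ matvecs.*

**Proposition 4.3 (Many small singular values).** *If $\Theta\ge1+\alpha^2$, then whp GMRES, preconditioned by $\Delta$, reaches relative residual $e^{-\Omega(n^{1/4})}$ within $(1-\delta)n+O(\sqrt n)$ matvecs.*

*Proof of Theorem 2.3.* Choose a polynomial $\pi$ within $\alpha^2/4$ of $s^2/(x+2\alpha^2)$ on $[0,1]$. For an independent Gaussian vector $g$, the estimate $g^\top\pi(A^\top A)g/n$ costs $O(1)$ matvecs and has variance $O(1/n)$. So it is within $\alpha^2/2$ of $\Theta$ whp. Run GMRES if the estimate exceeds $1+3\alpha^2/2$, and run LSQR otherwise.

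By Fact 3.1(a) and (c), whp
$$\|\Delta\|\le\varepsilon,\qquad n^{-2}\le\sigma_{\min}(\widehat A)\le\|\widehat A\|\le2. \tag{1}$$
The forward error is then at most $2n^2$ times the relative residual. Replacing $\Delta$ by $0$ when $\|\Delta\|>\varepsilon$ changes the success probability by $o(1)$. ∎

### 4.3 Backward error lower bound

For Theorem 2.4, we reweight a Gaussian matrix by a power of its determinant. This opens a gap of order $\varepsilon$ above its kernel, so every solution with small backward error must be close to the kernel. We show that each query increases the overlap with the kernel by a factor $1+O(\varepsilon)$, plus an additive $O(1/n)$. Geometric growth bounds of this type go back to [SER18].

## 5 Hardness of smoothed analysis

### 5.1 The hidden null vector

The first lemma refines the hidden Gaussian argument of [DMMM26, Thm. 5.1 and Lem. 5.2]. Each matvec removes at most one dimension, and the null vector is retained throughout.

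**Lemma 5.1.** *Let $B$ be an $(n-1)\times n$ Gaussian matrix plus a fixed matrix of norm at most $a$, and let $z$ be its unit null vector. Suppose a deterministic algorithm makes $i\le n-2$ matvecs, and let $\mathcal V\subseteq\mathbb R^n$ be the span of the vectors it multiplies by $B$.*

*Then $z\notin\mathcal V$ almost surely. Moreover, there are a $\sigma$-field $\mathcal G$ containing the transcript, a $\mathcal G$-measurable subspace $\mathcal W\subseteq\mathcal V^\perp$ of dimension $d\ge n-i$, a $\mathcal G$-measurable linear map $L:\mathcal W\to\mathbb R^n$ with $Lw-w\in\mathcal V$, and a $(d-1)\times d$ matrix $H$ acting on $\mathcal W$, such that:*

1. *Given $\mathcal G$, the matrix $H$ is Gaussian plus a fixed matrix of norm at most $a$.*
2. *If $y$ is the unit null vector of $H$, then $z=\pm Ly/\|Ly\|$.*
3. *$\det(BB^\top)=\gamma\det(HH^\top)\|Ly\|^2$ for a $\mathcal G$-measurable $\gamma>0$.*

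*Proof.* Let $\mathcal U$ be the span of the vectors multiplied by $B^\top$. Given the transcript, the block of the Gaussian part with rows in $\mathcal U^\perp$ and columns in $\mathcal V^\perp$ is still Gaussian. Indeed, each query reveals at most one row or column of this block, in a basis determined by the past.

We argue by induction on $i$, assuming first that $z\notin\mathcal V$, as is true for $i=0$. Let the columns of $Z$ be an orthonormal basis of $(\mathcal U+B\mathcal V)^\perp$, and call their number $d-1$. Then $d\ge n-i\ge2$ and $Z^\top B\mathcal V=0$. Let $B_1$ consist of the rows of $B$ in an orthonormal basis of $\mathcal U+B\mathcal V$. Let $\mathcal G$ be generated by the transcript and $B_1$. Given $\mathcal G$, the restriction of $Z^\top B$ to $\mathcal V^\perp$ is Gaussian plus a fixed matrix of norm at most $a$.

Almost surely $B$ has full row rank, so $\mathcal K=\ker B_1$ has dimension $d$. If $v\in\mathcal K\cap\mathcal V$, then $B_1v=0$ and $Z^\top Bv=0$. Hence $Bv=0$, and so $v=0$ because $z\notin\mathcal V$. Thus $P_{\mathcal V^\perp}$ is injective on $\mathcal K$. Let $\mathcal W$ be its image, let $L:\mathcal W\to\mathcal K$ be its inverse, and let $H$ be the restriction of $Z^\top B$ to $\mathcal W$. This gives item 1. Since $Z^\top BL=H$ and $z\in\mathcal K$, item 2 follows.

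For item 3, write $L$ in orthonormal bases of $\mathcal W$ and $\mathcal K$, and put $K=HL^{-1}$. Then $\det(BB^\top)=\det(B_1B_1^\top)\det(KK^\top)$. Append the row $y^\top L^{-1}$ to $K$. Its inner product with the unit null vector of $K$ is $\pm1/\|Ly\|$. Computing the determinant of the resulting square matrix in two ways gives
$$\frac{\det(KK^\top)^{1/2}}{\|Ly\|}=\frac{\det(HH^\top)^{1/2}}{|\det L|},$$
which proves item 3.

Finally, suppose the next query enlarges $\mathcal V$ by a unit vector $v\perp\mathcal V$. The enlarged span contains $z$ only if $v\in\mathcal W$ and $Hv=0$. This has probability zero by item 1, which completes the induction. ∎

### 5.2 Delocalization under a shift

The recursion below comes from [DMMM26, Lem. 5.7]. We solve it more accurately, which removes two factors of two.

**Lemma 5.2.** *Let $n\ge2$, let $\ell$ be as in Theorem 4.1, and suppose $a^2+2\ell+2<d\le n$. Let $y$ be the unit null vector of a $(d-1)\times d$ Gaussian matrix plus a fixed matrix of norm at most $a$. For every $w$ with $\|w\|\le1$,*
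$$\mathbb E\,\frac{\langle w,y\rangle^2}{1-\langle w,y\rangle^2}\le\frac1{d-a^2-2\ell-2}.$$

*Proof.* Let $\mu_d$ be the supremum of the left side over shifts and $w$. By monotonicity and rotation, we may take $w=e_1$. Write the matrix as $[h\ \ C]$, so that $y_1^2/(1-y_1^2)=\|C^{-1}h\|^{-2}$. By Lemma 3.2, centering $h$ can only increase the expectation. So take $h=Rq$, where $R\sim\chi_{d-1}$ and $q$ is an independent uniform unit vector.

Condition on $q$, and let $y'$ be the unit null vector of the $d-2$ rows of $C$ in directions orthogonal to $q$. Then $\|C^{-1}q\|^{-1}=|\langle C^\top q,y'\rangle|$. The vector $C^\top q$ is standard Gaussian plus a mean of norm at most $a$, and it is independent of $y'$. Since $\mathbb ER^{-2}=1/(d-3)$, for $d\ge4$ we get
$$\mu_d\le\frac{1+a^2\min\{1,\mu_{d-1}\}}{d-3}.$$
Iterate this $\ell$ times. Each denominator is at least $Q=d-\ell-2$, and $Q-a^2\ge\ell\geq 2$. Therefore
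$$\mu_d\le\frac1{Q-a^2}+\Big(\frac{a^2}{Q}\Big)^{\ell}\le\frac1{Q-a^2}+e^{-\ell^2/n}\le\frac1{Q-a^2}+\frac1{n^2}\le\frac1{Q-a^2-1}.\qquad∎$$

### 5.3 Proof of Theorem 4.1

Condition on $E$, on the algorithm's randomness, and on $b^\top G$. Let $B$ consist of the rows of $G+E$ in directions orthogonal to $b$. Every matvec with $G+E$ or its transpose can be simulated by one with $B$ or $B^\top$. The solution $x$ is parallel to the null vector $z$ of $B$.

Add the query $B\tilde x$ at the end. Let $\mathcal V_i$ be the span $\mathcal V$ after $i$ queries, and let $r_i=\operatorname{dist}(z,\mathcal V_i)^2$. Then $r_0=1$ and $\sin^2\angle(\tilde x,x)\ge r_{t+1}$.

Fix $i\le t$. If query $i+1$ does not enlarge $\mathcal V_i$, then $r_{i+1}=r_i$. Otherwise it adds a unit vector $v\perp\mathcal V_i$ determined by the transcript. By Lemma 5.1, $P_{\mathcal V_i^\perp}z=\pm\sqrt{r_i}\,y$, so
$$r_{i+1}=r_i\,(1-\langle v,y\rangle^2).$$
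Use $-\log(1-\theta)\le\theta/(1-\theta)$ and apply Lemma 5.2 conditionally on $\mathcal G$, with $w=P_{\mathcal W}v$. This gives $\mathbb E\log(r_i/r_{i+1})\le1/(n_*-i)$. Summing,
$$\mathbb E\log\frac1{r_{t+1}}\le\sum_{i=0}^t\frac1{n_*-i}\le\log\frac{n_*}{n_*-t-1}.$$

Forward error $\eta$ implies $\sin\angle(\tilde x,x)\le\eta$. If this happens with probability $p$, the left side is at least $p\log(1/\eta^2)$. Rearranging gives $t+1\ge(1-\eta^{2p})n_*$, a bound that holds trivially when $t\ge n_*-1$. ∎

### 5.4 Proof of Theorem 2.2

For $\varepsilon>1$, take $\Delta=\varepsilon I$. After $t$ matvecs, the Neumann series has forward error at most $\varepsilon^{-t-1}$.

For $\varepsilon<1$, we hide a small Gaussian block inside an orthogonal matrix. Let $m=\lfloor\mu n\rfloor$ for a small constant $\mu$, and let $\lambda=2\sqrt m+m^{1/4}$. Independently of each other and of $\Delta$, draw a Haar orthogonal $O$, a uniform orthonormal frame $U\in\mathbb R^{n\times m}$, and an $m\times m$ Gaussian matrix $G$. Set
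$$A=\big(I+U(G/\lambda-I)U^\top\big)O,\qquad b=Ue_1 .$$
Whp $\|A\|=1$. Reveal $O$, $U$, and $\Delta$, so that a matvec with $A$ costs one matvec with $G$.

The matrix $Y=(I+\Delta O^\top)^{-1}$ has singular values in $[1/2,1/(1-\varepsilon)]$. Haar orthogonal matrices are asymptotically free from independent matrices of bounded norm [CŚ06]. In particular, $n^{-1}\operatorname{tr}(\Delta O^\top)^j\to0$ in probability for each $j\ge1$. The Neumann series then gives $n^{-1}\operatorname{tr}Y\to1$.

For a fixed matrix $M$, whp
$$\|U^\top MU-n^{-1}(\operatorname{tr}M)I\|\le C\|M\|\sqrt\mu .$$
To see this, note that for unit $w,w'$ the function $w^\top U^\top MUw'$ is $2\|M\|$-Lipschitz in $U$. Apply concentration of measure and a union bound over a net of size $e^{O(m)}$.

Use this estimate with $M=Y$ and $M=Y^\top Y$, and put $S=U^\top YU$ and $K=O^\top YUS^{-1}$. If $\mu=\mu(\varepsilon,\eta)$ is small enough, then whp
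$$\|S^{-1}-I\|\le1/4,\qquad \operatorname{cond}(K)\le\eta^{-1/2}.$$
Since $(O+\Delta)^{-1}=O^\top Y$, we have $\widehat AK=U(G/\lambda+S^{-1}-I)$. Hence $x=Ky$, where $(G/\lambda+S^{-1}-I)y=e_1$.

If $\tilde x$ has forward error $\eta$, then $K^+\tilde x$ approximates $y$ with forward error $\sqrt\eta$. For large $n$, all of these events occur together with probability at least $p/2$. Theorem 4.1 in dimension $m$, with $a=\lambda/4$, gives $t+1\ge(1-\eta^{p/2})(3/4-o(1))m$. ∎

## 6 Upper bound for Gaussian perturbations

### 6.1 Proof of Proposition 4.2

We need the limiting singular value distribution of $\widehat A$.

**Imported Theorem 6.1 ([DoS07, Thm. 1.1], square case on the negative axis).** *Suppose the empirical spectral distribution of $A^\top A$ converges to $\rho$. Then that of $\widehat A^\top\widehat A$ converges in probability to a law $\hat\rho$. For $u>0$, the function $g(u)=\int u(x+u^2)^{-1}d\hat\rho(x)$ satisfies*
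$$g(u)=\int\frac{\omega}{x+\omega^2}\,d\rho(x),\qquad \omega=u+s^2g(u).$$

Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $\widehat A$, let $\tau=\alpha^3$, and define
$$g_n(u)=\frac1n\sum_i\frac u{\sigma_i^2+u^2},\qquad D=\sum_i\log\Big(1+\frac{\tau^2}{\sigma_i^2}\Big)=2n\int_0^\tau g_n(u)\,du .$$

**Lemma 6.2.** *If $\Theta\le1+2\alpha^2$, then $D\le\tau n/30$ whp.*

*Proof.* By passing to a subsequence of any purported sequence of counterexamples, we may assume that the spectral distribution of $A^\top A$ converges to a law $\rho$ on $[0,1]$. It satisfies $s^2\int(x+2\alpha^2)^{-1}d\rho\le1+2\alpha^2$.

Suppose $\omega\ge3\alpha$ in Theorem 6.1. On $[0,1]$ we have $(x+2\alpha^2)/(x+\omega^2)\le(1+2\alpha^2)/(1+9\alpha^2)$, so
$$\omega-u=s^2g(u)\le\omega\,\frac{(1+2\alpha^2)^2}{1+9\alpha^2}\le\omega\,\frac{1+5\alpha^2}{1+9\alpha^2}.$$
This forces $u\ge12\alpha^3/(1+9\alpha^2)>\tau$. Thus, for $u\le\tau$, we have $\omega<3\alpha$ and $g(u)\le3\alpha/s^2=0.015$. It follows that, for each fixed $u_0\in(0,\tau)$, whp $2\int_{u_0}^\tau g_n\le0.03\tau+o(1)$.

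For small $u$, we delete columns as in [DMMM26, Lem. 5.8]. Let $C$ be $\widehat A$ with $j$ columns removed, where $2\le j<n$. The diagonal entries of $(C^\top C)^{-1}$ are the inverse squared distances from each column to the span of the others. By Lemma 3.2, each has mean at most $(n/s^2)\,\mathbb E\chi_{j+1}^{-2}=n/(s^2(j-1))$. By interlacing,
$$\mathbb E\sum_i\frac{u^2}{\sigma_i^2+u^2}\le j+u^2\,\mathbb E\sum_{i\le n-j}\sigma_i^{-2}\le j+\frac{u^2n^2}{s^2(j-1)}.$$
The outer inequality is trivial if $j\ge n$. Taking $j=\lceil un/s\rceil+1$ gives $\mathbb Eg_n(u)\le2/s+2/(nu)$. Hence $\mathbb E\int_{n^{-3}}^{u_0}g_n\le2u_0/s+o(1)$.

Finally, $2\int_0^{n^{-3}}g_n\le n^{-2}$ on the event (1). Markov's inequality now gives $\mathbb P[D>\tau n/30]\le O(u_0)+o(1)$, and $u_0$ is arbitrary. ∎

With $2j$ matvecs, LSQR attains relative residual at most $\max_i|q(\sigma_i)|$ for every even polynomial $q$ of degree at most $2j$ with $q(0)=1$. Following [AL86], we place roots of $q$ at the small singular values. To control the others we use a Fejér polynomial, as in [DMMM26, §8].

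Let $j_0=\lceil4/\tau\rceil$ and
$$r(\sigma)=\Big(\frac{\sin j_0\theta}{j_0\sin\theta}\Big)^2,\qquad \sigma=2\sin\theta .$$
This is an even polynomial of degree at most $8/\tau$. It has $r(0)=1$, and $0\le r(\sigma)\le\tau^2/(4\sigma^2)$ on $(0,2]$.

Put $m=\lceil\tau n/20\rceil$, and assume (1) and the conclusion of Lemma 6.2. At most $D/\log2\le m$ singular values lie in $[0,\tau]$. The polynomial
$$q(\sigma)=r(\sigma)^m\prod_{\sigma_i\le\tau}(1-\sigma^2/\sigma_i^2)$$
vanishes at all of them. For $\tau<\sigma\le2$,
$$|q(\sigma)|\le4^{-m}(\tau/\sigma)^{2m}\prod_{\sigma_i\le\tau}\frac{\sigma^2}{\sigma_i^2}\le4^{-m}e^D\le e^{-\tau n/30}.$$
Its degree is at most $8m/\tau+2m$, which is below $n/2$ for large $n$. ∎

### 6.2 Proof of Proposition 4.3

Normalize $\|b\|=1$ and put $u_1=b$. For $k=1,2,\dots$, do the following.

- Obtain $v_k$ by orthonormalizing $\Delta^{-1}u_k$ against $v_1,\dots,v_{k-1}$.
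- Query $Av_k$, and obtain $u_{k+1}$ by orthonormalizing it against $u_1,\dots,u_k$. If nothing remains, choose an orthogonal unit vector by a fixed rule.

Let $\mathcal U_k$ and $\mathcal V_k$ be the spans of the first $k$ vectors of each sequence. GMRES returns the vector in $\mathcal V_k$ with least residual. For the analysis, continue until the vectors form orthogonal matrices $U$ and $V$. Note that $u_{k+1}$ is a function of $v_1,\dots,v_k$.

**Lemma 6.3.** *The matrix $V$ is Haar distributed. The matrix $R=U^\top\Gamma V$ is upper triangular and independent of $V$. Its entries are independent, with $R_{kk}\sim\chi_k$ and $R_{jk}\sim\mathcal N(0,1)$ for $j<k$.*

*Proof.* Since $\Gamma\mathcal V_k=\mathcal U_k$, the identity $U^\top\Gamma=RV^\top$ is the RQ factorization of $U^\top\Gamma$. The stated law is that of the RQ factors of a Gaussian matrix, so it suffices to show that $U^\top\Gamma$ is Gaussian.

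Complete $u_1,\dots,u_k$ to an orthogonal matrix $U^{(k)}$ using only $v_1,\dots,v_{k-1}$, and let $\Gamma_k=U^{(k)\top}\Gamma$. The matrix $\Gamma_1$ is Gaussian. We pass from $\Gamma_k$ to $\Gamma_{k+1}$ by applying to the last $n-k$ rows an orthogonal matrix that depends only on the vectors $\Gamma_k^{-1}e_j$ with $j\le k$. Orthogonal transformations of those rows fix these vectors and preserve the Gaussian law. They therefore preserve the conditional law given these vectors. By induction, every $\Gamma_k$ is Gaussian. ∎

Let $P_k$ project onto $(A\mathcal V_k)^\perp$, and let $k_0=\lceil(1-\delta)n\rceil$. The next proof is a standard leave-one-out computation; compare [DLLM20].

**Lemma 6.4.** *If $\Theta\ge1+\alpha^2$, then whp $\|P_{k_0}A\|_{\rm F}^2\le\delta k_0s^2/(1+\alpha^2)+o(n)$.*

*Proof.* By Lemma 6.3, we may take $\mathcal V_{k_0}$ to be the range of a Gaussian matrix $\Omega=[g_1\cdots g_{k_0}]$. The quantity $\|P_{k_0}A\|_{\rm F}^2=\min_X\|A(I-\Omega X)\|_{\rm F}^2$ can only increase if $A^\top A$ is replaced by $\Sigma=A^\top A+\alpha^2I$.

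Put $y_j=\Sigma^{1/2}g_j$. Let $\Pi$ project onto the orthogonal complement of all the $y_j$, and define $\Pi_j$ likewise with $y_j$ omitted. It suffices to bound $F=\operatorname{tr}(\Sigma\Pi)$.

Let $\omega^2=\mathbb EF/k_0$, which lies between two positive constants. Changing one $g_j$ changes $F$ by $O(1)$, so $F=k_0\omega^2+o(n)$ whp. We also have
$$I-\Pi=\sum_j\frac{y_jy_j^\top\Pi_j}{y_j^\top\Pi_jy_j},$$
because both sides fix every $y_i$ and annihilate their orthogonal complement.

Multiply by $S=\omega^2(\Sigma+\omega^2I)^{-1}$ and take traces. The vector $y_j$ is independent of $\Pi_j$, and $\Pi_j-\Pi$ is a rank-one projector. By Hanson–Wright and a union bound, whp all numerators equal $\operatorname{tr}(\Pi S\Sigma)+o(n)$ and all denominators equal $F+o(n)$. Since $S\Sigma=\omega^2(I-S)$, we obtain
$$\operatorname{tr}\big(S(I-\Pi)\big)=\operatorname{tr}\big(\Pi(I-S)\big)+o(n).$$
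So $\operatorname{tr}S=\operatorname{tr}\Pi+o(n)$, which says that
$$\omega^2f\big(\sqrt{\omega^2+\alpha^2}\big)=\delta+o(1).$$
The left side increases with $\omega$, and at $\omega=\alpha$ it equals $\delta\Theta\ge\delta(1+\alpha^2)$. Thus $\omega<\alpha$ for large $n$. Then $f(\sqrt{\omega^2+\alpha^2})\ge(1+\alpha^2)/s^2$, and hence $\omega^2\le\delta s^2/(1+\alpha^2)+o(1)$. ∎

**The residual recursion.** Let $\mathcal F_k$ be generated by $v_1,\dots,v_k$ and the first $k$ columns of $R$. Starting from $\varphi_0=u_1$, define
$$h_k=\langle u_{k+1},Av_k\rangle,\qquad X_k=\langle\varphi_{k-1},\widehat Av_k\rangle,\qquad \varphi_k=\frac{h_k\varphi_{k-1}-X_ku_{k+1}}{\sqrt{h_k^2+X_k^2}}.$$
By induction, $\varphi_k$ is a unit normal to the hyperplane $\widehat A\mathcal V_k$ of $\mathcal U_{k+1}$. The denominator is nonzero because $\widehat A$ is invertible. The residual after $k$ steps is therefore
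$$|\langle\varphi_k,b\rangle|=\prod_{j\le k}\sqrt{1-c_j^2},\qquad c_j:=\langle\varphi_j,u_{j+1}\rangle=\frac{-X_j}{\sqrt{h_j^2+X_j^2}}. \tag{2}$$

Put $J=\lceil n^{1/4}\rceil$ and $\beta=s\sqrt{1-\delta}$, and consider the steps $k_0<k\le k_0+J^2$. We have
$$X_k=\frac s{\sqrt n}\,c_{k-1}R_{kk}+\frac s{\sqrt n}\sum_{j<k}\langle\varphi_{k-1},u_j\rangle R_{jk}+\langle A^\top\varphi_{k-1},v_k\rangle .$$
By Lemma 6.3, the three terms are independent given $\mathcal F_{k-1}$, and $v_k$ is uniform on the unit sphere of $\mathcal V_{k-1}^\perp$. Also $\mathbb E(sR_{kk}/\sqrt n-\beta)^2=O(1/n)$ in this range. Consequently,
$$X_k=\beta c_{k-1}+\xi_k,\qquad \mathbb E[\xi_k^2\mid\mathcal F_{k-1}]\le C/n, \tag{3}$$
where, given $\mathcal F_{k-1}$, the variable $\xi_k$ has an independent summand with law $\mathcal N(0,s^2(1-c_{k-1}^2)/n)$.

Next, $0\le h_k\le\|P_{k-1}Av_k\|$, and this upper bound has conditional second moment
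$$\frac{\|P_{k-1}A\|_{\rm F}^2}{n-k+1}\le\frac{\|P_{k_0}A\|_{\rm F}^2}{\delta n-o(n)}.$$
By Lemma 6.4, the right side is at most $\beta^2/(1+\alpha^2)+o(1)$ whp. Concentration on the sphere and a union bound give a constant $\bar h<\beta$ such that, whp, $h_k\le\bar h$ at all $J^2$ steps. The next lemma completes the proof.

**Lemma 6.5.** *Suppose (3), including its Gaussian summand, holds for $J^2$ consecutive steps. Suppose also that whp $h_k\le\bar h$ at all of them, for a constant $0<\bar h<\beta$. Then whp these steps multiply the residual (2) by $e^{-\Omega(J)}$.*

*Proof.* Choose constants $\gamma,x_*>0$ with $\beta\ge(1+2\gamma)\sqrt{\bar h^2+x_*^2}$. Whenever $h_k\le\bar h$,
$$|X_{k+1}|\ge(1+2\gamma)\min\{|X_k|,x_*\}-|\xi_{k+1}|. \tag{4}$$
Split the steps into $J$ blocks of length $J$. For a large constant $K$, let $a_i=\min\{K(1+\gamma)^i/\sqrt n,\ x_*\}$. Call the block starting at $k$ *good* if $|X_k|\ge a_0$ and $|\xi_{k+i+1}|\le\gamma a_i$ for $0\le i\le J-2$.

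Given $\mathcal F_{k-1}$, the event $|X_k|\ge a_0$ has probability at least a constant $p_0>0$. If $|c_{k-1}|\le1/2$, this follows from the Gaussian summand and Lemma 3.2. Otherwise it follows from $|X_k|\ge\beta/2-|\xi_k|$ and Chebyshev's inequality.

Given $\mathcal F_k$, the remaining conditions fail with probability at most
$$\sum_i\frac C{n\gamma^2a_i^2}=O(K^{-2})+O(J/n)\le\frac12 .$$
So each block is good with probability at least $p_0/2$, given the earlier blocks. Whp some block is good.

In a good block, if all $h_k\le\bar h$, then (4) and induction give $|X_{k+i}|\ge a_i$. This equals $x_*$ for all but $O(\log n)$ values of $i$. Each such step multiplies the residual by at most $\bar h/\sqrt{\bar h^2+x_*^2}<1$, and no step increases it. ∎

**Remark 6.6 (Sharpness of $n_*$).** Run ordinary GMRES on $G/\sqrt n+\beta I$, where $G$ is Gaussian and $0<\beta<1$. Each Arnoldi step reveals a fresh Gaussian vector. Hence $h_k\sim\chi_{n-k}/\sqrt n$, and (3) holds with $\xi_k\sim\mathcal N(0,1/n)$. By Lemma 6.5 and Fact 3.1(c), $(1-\beta^2+o(1))n$ matvecs suffice for forward error $o(1)$. This matches Theorem 4.1 with $a=\beta\sqrt n$. So the constant $4$ in Theorem 2.1 cannot be improved using Gaussian inputs. For earlier work on GMRES with shifted Gaussian matrices, see [CGT23].

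## 7 Lower bound for backward error

Let $k=\lceil10^4\varepsilon n\rceil$. Draw $B\in\mathbb R^{(n-1)\times n}$ with density proportional to
$$\det(BB^\top)^{k/2}\exp(-\|B\|_{\rm F}^2/2).$$
This is a rectangular version of the induced Ginibre ensemble [FBK+12]. Comparing Wishart densities shows that $B$ has the same singular value distribution as an $(n-1)\times(n+k)$ Gaussian matrix. Let $z$ be its unit null vector.

For a deterministic algorithm, let $\mathcal V_i$ be the span of the vectors multiplied by $B$ during the first $i$ queries. Put $\psi_i=\mathbb E\|P_{\mathcal V_i}z\|^2$.

**Lemma 7.1 (Overlap growth).** *For $i\le n-2$, we have $\psi_{i+1}\le\psi_i+(1+k\psi_i)/(n-i)$.*

*Proof.* Construct $\mathcal G$, $L$, $H$, and $y$ as in Lemma 5.1, with zero shift. Under the Gaussian law, given $\mathcal G$, the vector $y$ (with a random sign) is uniform and independent of $\det(HH^\top)$. By item 3 and Bayes' rule, under the reweighted law it has conditional density proportional to $\|Ly\|^k$. All expectations in the next two paragraphs are conditional on $\mathcal G$.

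Since $Ly-y\perp y$, there is an orthonormal basis of $\mathcal W$ and there are $\lambda_j\ge0$ such that
$$\|Ly\|^2=1+\sum_j\lambda_jy_j^2,\qquad \|P_{\mathcal V_i}z\|^2=\frac{\sum_j\lambda_jy_j^2}{\|Ly\|^2}.$$
By sign symmetry, $\mathbb E[yy^\top]$ is diagonal in this basis.

Let $g=\chi_{d+k}\,y$ with an independent radial factor. Its density is proportional to $\|Lg\|^ke^{-\|g\|^2/2}$. Integration by parts in $g_j$ gives
$$(d+k)\,\mathbb Ey_j^2=\mathbb Eg_j^2=1+k\,\mathbb E\frac{(1+\lambda_j)y_j^2}{\|Ly\|^2}\le1+k\,\mathbb Ey_j^2+k\,\mathbb E\|P_{\mathcal V_i}z\|^2 .$$
Thus $\mathbb E\langle v,y\rangle^2\le(1+k\,\mathbb E\|P_{\mathcal V_i}z\|^2)/d$ for every $\mathcal G$-measurable unit vector $v$.

A new query direction $v\perp\mathcal V_i$ increases the overlap by $\langle v,z\rangle^2\le\langle v,y\rangle^2$. Use $d\ge n-i$ and average over $\mathcal G$. ∎

*Proof of Theorem 2.4.* Let $A$ be $B$ with the row $e_1^\top$ appended, and let $b=e_n$. Almost surely $A$ is invertible, and each matvec with $A$ costs one with $B$. By averaging, we may take the algorithm to be deterministic, with success probability at least $2/3$ on this distribution.

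If $\tilde x$ has backward error at most $\varepsilon$, then $\|B\tilde x\|\le\varepsilon\|A\|\|\tilde x\|$. Hence
$$\sin\angle(\tilde x,z)\le\frac{\varepsilon(\|B\|+1)}{\sigma_{\min}(B)}.$$
For large $n$, the right side is at most $3/4$ with probability at least $0.9$. There are two cases.

- If $\varepsilon\le1/25$, Fact 3.1(a) and (b) bound it by $6e\,\varepsilon(n+k)/k\le6e(\varepsilon+10^{-4})<3/4$.
- If $\varepsilon>1/25$, then $k\ge400n$. Fact 3.1(a) bounds it by $\varepsilon(\sqrt{n+k}+3\sqrt n)/(\sqrt{n+k}-2\sqrt n)<3/4$.

Add the query $B\tilde x$ after the algorithm's $t$ queries. Then
$$\psi_{t+1}\ge\Big(\frac23-\frac1{10}\Big)\frac7{16}\ge\frac15 .$$
If $t<n/2$, Lemma 7.1 gives $1+k\psi_{i+1}\le(1+2k/n)(1+k\psi_i)$ for $i\le t$. Since $\psi_0=0$, it follows that
$$t+1\ge\frac n{2k}\log\Big(1+\frac k5\Big)\ge\frac{\log(2+\varepsilon n)}{4\cdot10^4\,\varepsilon}.$$
These inequalities also hold when $t\ge n/2$. The right side tends to infinity with $n$, uniformly over $\varepsilon\in[1/n,1/2]$, which proves the theorem. ∎

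## References

- [AL86] O. Axelsson, G. Lindskog. On the rate of convergence of the preconditioned conjugate gradient method. *Numer. Math.*, 1986.
- [And55] T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. AMS*, 1955.
- [BHSW20] M. Braverman, E. Hazan, M. Simchowitz, B. Woodworth. The gradient complexity of linear regression. *COLT*, 2020.
- [BN23] A. Bakshi, S. Narayanan. Krylov methods are (nearly) optimal for low-rank approximation. *FOCS*, 2023.
- [CGT23] T. Chen, A. Greenbaum, T. Trogdon. GMRES, pseudospectra, and Crouzeix's conjecture for shifted and scaled Ginibre matrices. arXiv:2303.02042.
- [CŚ06] B. Collins, P. Śniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. *Comm. Math. Phys.*, 2006.
- [DEM26] M. Dereziński, E. N. Epperly, R. A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842.
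- [DLLM20] M. Dereziński, F. Liang, Z. Liao, M. W. Mahoney. Precise expressions for random projections. *NeurIPS*, 2020.
- [DMMM26] M. Dereziński, M. W. Mahoney, R. A. Meyer, C. Musco. From smoothed analysis to backward error: The power of adaptive perturbations. arXiv:2611.18545.
- [DNR26] M. Dereziński, Y. Nakatsukasa, E. Rebrova. Towards universal convergence of backward error in linear system solvers. arXiv:2604.16075.
- [DoS07] R. B. Dozier, J. W. Silverstein. On the empirical distribution of eigenvalues of large dimensional information-plus-noise-type matrices. *J. Multivariate Anal.*, 2007.
- [DS01] K. R. Davidson, S. J. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces*, 2001.
- [FBK+12] J. Fischmann, W. Bruzda, B. A. Khoruzhenko, H.-J. Sommers, K. Życzkowski. Induced Ginibre ensemble of random matrices and quantum operations. *J. Phys. A*, 2012.
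- [HMT11] N. Halko, P.-G. Martinsson, J. A. Tropp. Finding structure with randomness. *SIAM Review*, 2011.
- [SER18] M. Simchowitz, A. El Alaoui, B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. *STOC*, 2018.
- [Sha26] O. Shamir. A simple complexity lower bound for solving $Ax=b$. arXiv:2609.10874.
- [SST06] A. Sankar, D. A. Spielman, S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. *SIAM J. Matrix Anal. Appl.*, 2006.
- [ST04] D. A. Spielman, S.-H. Teng. Smoothed analysis of algorithms. *J. ACM*, 2004.
- [WF26] W. Wu, C. Fang. Randomized matvec lower bounds for simplex-based matrix games. arXiv:2610.02095.
- [ZS26] H. Zhou, T. Suzuki. On complexity of Gaussian sampling. arXiv:2610.20492.
- [ZWZ+26] H. Zhang, W. Wu, C. Zhang, Y. Li, C. Zheng, C. Fang, H. Li, Z. Lin. Matrix-vector complexity of low-rank approximation. arXiv:2609.35840.
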